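# Automatic injectivity for the operator algebras of $\ell_\infty(\Gamma)$, $L_1(\mu)$ and $C(K)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Banach space $X$ has the SHAI property if every surjective algebra homomorphism $\mathcal B(X)\to\mathcal B(Y)$, with $Y$ a non-zero Banach space, is injective. We prove this property for every $\ell_\infty(\Gamma)$, every $L_1(\mu)$, every separable $C(K)$, the space $\mathcal K(\ell_2)$, and every space with a subsymmetric basis. We also prove it for spaces of finite cotype with a symmetric basis of any cardinality and, under the continuum hypothesis, for $\ell_\infty/c_0$. This extends the theorem of Horváth and Kania on long sequence spaces and answers questions of theirs and of Johnson, Phillips and Schechtman.

## 1. Known and new results

Horváth [H] introduced the SHAI property and proved it for $c_0$, $\ell_p$ ($1\le p\le\infty$) and all Hilbert spaces, among others. It fails for the James space and for $C[0,\omega_1]$.

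Horváth and Kania [HK, Theorem A] proved it for $c_0(\Gamma)$, $\ell_\infty^c(\Gamma)$ and $\ell_p(\Gamma)$, $1\le p<\infty$. They asked whether it holds for $C[0,1]$, $C[0,\omega^\omega]$, $\ell_\infty/c_0$, and $\ell_\infty(\Gamma)$ with $\Gamma$ uncountable.

Write $Z\prec X$ if $Z$ is isomorphic to a complemented subspace of $X$. An unconditional finite-dimensional decomposition (FDD) $(X_n)$ of $X$ has *property $(\#')$* if there are infinite sets $N_\alpha\subseteq\mathbb N$, $\alpha<\mathfrak c$, with pairwise finite intersections, such that
$$X\prec\overline{\operatorname{span}}\{X_n:n\in N_\alpha\}\quad\text{for all }\alpha .$$
Such a space has SHAI provided that the FDD also has a disjoint lower $q$-estimate for some $q<\infty$. Johnson, Phillips and Schechtman [JPS] proved this with isomorphism in place of $\prec$. They deduced SHAI for $L_p[0,1]$ and the Schatten $p$-classes ($1<p<\infty$), and for spaces of finite cotype with a subsymmetric basis. They left open the cases of $L_1[0,1]$ and $\mathcal K(\ell_2)$. Konstantos [Kon] gave the version with $\prec$ and applied it to the Bourgain–Rosenthal–Schechtman spaces.

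For an infinite regular cardinal $\kappa$, put
$$c_\kappa(\Gamma)=\bigl\{x\in\ell_\infty(\Gamma): |\{\gamma:|x(\gamma)|>\varepsilon\}|<\kappa\text{ for all }\varepsilon>0\bigr\}.$$
This is $c_0(\Gamma)$ for $\kappa=\omega$, $\ell_\infty^c(\Gamma)$ for $\kappa=\omega_1$, and $\ell_\infty(\Gamma)$ for $\kappa>|\Gamma|$.

**Main Theorem.** *The following real or complex Banach spaces have the SHAI property.*

- **(A)** *$c_\kappa(\Gamma)$, for every set $\Gamma$ and every infinite regular $\kappa$. In particular, every $\ell_\infty(\Gamma)$.*
- **(B)** *$L_1(\mu)$, for every measure $\mu$.*
- **(C)** *Every separable space $X$ with the bounded approximation property such that $c_0(X)\prec X$. In particular, $\mathcal K(\ell_2)$, and $C(K)$ for every infinite compact metrizable $K$.*
- **(D)** *Every space with an unconditional FDD that has property $(\#')$. In particular, every space with a subsymmetric basis.*
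- **(E)** *Every space $X$ with a symmetric basis $(e_\gamma)_{\gamma\in\Gamma}$, provided that $X$ has finite cotype or $\min(|\Gamma|,\mathfrak c)<\aleph_\omega$.*
- **(F)** *$\ell_\infty/c_0$, assuming the continuum hypothesis (CH).*

Parts (A) and (E) contain Theorem A of [HK]. Parts (A) and (C) settle three of the four cases asked about there, and (F) settles the fourth under CH. Parts (B) and (C) settle the two cases from [JPS] mentioned above. Part (D) removes the lower estimate from the criterion of [JPS] and [Kon].

Parts (A)–(E) are theorems of ZFC. We do not know whether CH can be removed from (F), or the proviso from (E).

The main device is to construct an operator of infinite rank on $Y$ and lift it to $X$. We then show that a suitable restriction of the lift is left invertible and yet lies in the kernel.

## 2. Preliminaries

A *collapse* of $X$ is a surjective, non-injective algebra homomorphism $\psi:\mathcal B(X)\to\mathcal B(Y)$ with $Y\ne0$. Thus $X$ has SHAI exactly when it has no collapse. Finite-dimensional spaces have SHAI.

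A collapse is unital. It is continuous by B. E. Johnson's theorem [D, Theorem 5.1.5] (complexify in the real case). Its kernel is a non-zero ideal, so it contains all finite-rank operators. By the open mapping theorem there is a constant $\theta$ such that each $W\in\mathcal B(Y)$ has a *lift* $T$, meaning $\psi(T)=W$, with $\|T\|\le\theta\|W\|$.

We constantly use the fact that $\psi(T)\neq0$ if $I_X$ factors through $T$. In particular, $\psi(P)\ne0$ for every projection $P$ with $X\prec PX$. On a function or sequence space, $P_A$ denotes multiplication by $1_A$.

The next two lemmas come from arguments in [HK] and [JPS], respectively.

**Lemma 1.** *Let $\psi$ be a collapse of $X$, and let $Z\prec X$ have SHAI. Then $\psi$ annihilates every operator that factors through $Z$. Consequently, if $X\prec Z\prec X$ and $X$ has a collapse, then so does $Z$.*

*Proof.* Take $i:Z\to X$ and $r:X\to Z$ with $ri=I_Z$, and put $e=\psi(ir)$. The homomorphism $T\mapsto\psi(iTr)$ maps $\mathcal B(Z)$ onto $e\mathcal B(Y)e\cong\mathcal B(eY)$ and annihilates the finite-rank operators. Since $Z$ has SHAI, $e=0$. Every operator factoring through $Z$ factors through $ir$. The last assertion follows because $\psi(I_X)\neq 0$. ∎

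**Lemma 2.** *Let $\psi$ be a collapse of $X$, and let $1\le q<\infty$. If $P_1,\dots,P_n\in\mathcal B(X)$ satisfy $(\sum_j\|P_jx\|^q)^{1/q}\le C\|x\|$ for all $x$, then*
$$\Bigl(\sum_j\|\psi(P_j)y\|^q\Bigr)^{1/q}\le C\theta\|\psi\|\,\|y\|\qquad(y\in Y).$$
*Hence, if $(P_\gamma)$ are the projections of an unconditional decomposition of $X$ with a disjoint lower $q$-estimate, then $\sum_\gamma\psi(P_\gamma)$ converges strongly to a bounded idempotent.*

*Proof.* Fix $y$ and a unit vector $y_0\in Y$. By Hahn–Banach and lifting, there are $T_j$ with $\|T_j\|\le\theta$ and $\psi(T_jP_j)y=\|\psi(P_j)y\|\,y_0$. If $a_j\ge0$ and $\|(a_j)\|_{q'}\le1$, then $\|\sum a_jT_jP_j\|\le C\theta$. Therefore
$$\sum a_j\|\psi(P_j)y\|=\Bigl\|\psi\Bigl(\sum a_jT_jP_j\Bigr)y\Bigr\|\le C\theta\|\psi\|\,\|y\|.$$
This proves the estimate. Applying it to sums of the $P_\gamma$ over disjoint finite sets shows that the partial sums of $\sum\psi(P_\gamma)$ are uniformly bounded and strongly Cauchy. ∎

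## 3. Proof of (A)

We use Rosenthal's lemma [R1, Lemma 1.1]. Let $\lambda$ be an infinite cardinal, and let $(m_\xi)_{\xi<\lambda}$ be finitely additive measures on all subsets of $\lambda$, with uniformly bounded variations. Then for every $\varepsilon>0$ there is $\Lambda\subseteq\lambda$ of cardinality $\lambda$ such that $|m_\xi|(\Lambda\setminus\{\xi\})<\varepsilon$ for all $\xi\in\Lambda$.

**Lemma 3.** *Let $X=c_\kappa(\lambda)$ with $\lambda$ infinite, and let $R\in\mathcal B(X)$. Let $(x_\xi)_{\xi<\lambda}$ be vectors in the unit ball with pairwise disjoint supports of cardinality less than $\kappa$. Suppose that $|(Rx_\xi)(\gamma_\xi)|\ge\delta>0$ for distinct points $\gamma_\xi$. Then there is an injection $\sigma:\lambda\to\lambda$ such that $RU$ is left invertible, where*
$$Ua=\sum_{\xi<\lambda} a(\xi)x_{\sigma(\xi)}\qquad(a\in X,\ \text{pointwise sum}).$$

*Proof.* Since $\kappa$ is regular, $U_0a=\sum a(\xi)x_\xi$ defines a contraction on $X$. Extend the functional $a\mapsto(RU_0a)(\gamma_\xi)$ to $\ell_\infty(\lambda)$ by Hahn–Banach. This gives a finitely additive measure $m_\xi$ of variation at most $\|R\|$, and $d_\xi=m_\xi(\{\xi\})$ satisfies $|d_\xi|\ge\delta$.

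Take $\Lambda$ from Rosenthal's lemma with $\varepsilon=\delta/2$, and let $\sigma:\lambda\to\Lambda$ be a bijection. Then $(Vx)(\xi)=x(\gamma_{\sigma(\xi)})/d_{\sigma(\xi)}$ defines $V\in\mathcal B(X)$, and $\|VRU-I\|\le1/2$. ∎

Fix $\kappa$ and argue by induction on $\lambda=|\Gamma|$. Let $\lambda$ be infinite, and suppose that $\psi$ is a collapse of $X=c_\kappa(\lambda)$. Put $\delta=1/(2\|\psi\|)$.

**Case 1: $\lambda<\kappa$, so that $X=\ell_\infty(\lambda)$.** Partition $\lambda$ into sets $A_\xi$, $\xi<\lambda$, and identify each of them bijectively with $\lambda$. Let $\pi_\xi\in\mathcal B(X)$ be restriction to $A_\xi$ followed by this identification. For $a\in X$, define $D_a\in\mathcal B(X)$ by $\pi_\xi D_a=a(\xi)I$ for all $\xi$. Put $\iota_\xi=D_{1_{\{\xi\}}}$.

Choose $y\in Y$ and $y^*\in Y^*$ with $y^*(y)=1$. Define bounded operators $J:X\to Y$ and $Q:Y\to X$ by
$$Ja=\psi(D_a)y,\qquad (Qz)(\xi)=y^*(\psi(\pi_\xi)z).$$
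Then $\psi(\pi_\xi)Ja=a(\xi)y$, so $QJ=I_X$. Let $R$ be a lift of $JQ$. For every $\xi$,
$$\psi(\pi_\xi R\iota_\xi)y=\psi(\pi_\xi)JQJ1_{\{\xi\}}=y .$$
Hence $\|\pi_\xi R\iota_\xi\|\ge2\delta$. So there are a vector $x_\xi$ in the unit ball, supported in $A_\xi$, and a point $\gamma_\xi\in A_\xi$ with $|(Rx_\xi)(\gamma_\xi)|\ge\delta$.

Let $U$ be given by Lemma 3. Each $\pi_\xi U$ has rank at most one, so $\psi(\pi_\xi U)=0$. Thus $Q\psi(U)=0$, and
$$\psi(RU)=JQ\psi(U)=0.$$
This is impossible, because $RU$ is left invertible.

**Case 2: $\lambda\ge\kappa$.** By induction and Lemma 1, $\psi(P_A)=0$ whenever $|A|<\lambda$. Let $R$ lift a rank-one operator of norm one. Then
$$\|P_{\lambda\setminus A}RP_{\lambda\setminus A}\|\ge2\delta\qquad(|A|<\lambda).$$
Vectors with support of cardinality less than $\kappa$ are dense in $X$. A union of fewer than $\lambda$ such supports has cardinality less than $\lambda$ (by regularity, if $\lambda=\kappa$). So we can choose $x_\xi$ and $\gamma_\xi$ recursively to satisfy the hypotheses of Lemma 3.

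Thus $I_X$ factors through $R$, and $\dim Y=1$. But if $|A|=|\lambda\setminus A|=\lambda$, then $\psi(P_A)$ and $I-\psi(P_A)$ are both non-zero idempotents. This is a contradiction. ∎

## 4. Proof of (B)

Let $H_\kappa=L_1(\{0,1\}^\kappa)$, with the usual product measure. We use the following standard facts. The first two follow from Maharam's theorem; see [L].

- Every $L_1(\mu)$ is isometric to an $\ell_1$-sum of spaces $H_{\kappa_j}$, where each $\kappa_j$ is zero or infinite.
- If $\kappa$ is zero or infinite and $B\subseteq\{0,1\}^\kappa$ has positive measure, then $L_1(B)$ is isometric to $H_\kappa$.
- If $\kappa\le\kappa'$, then $H_\kappa$ is isometric to a $1$-complemented subspace of $H_{\kappa'}$. For infinite $\kappa$, the density of $H_\kappa$ is $\kappa$.
- Every operator on an $L_1$-space is a linear combination of positive operators [S, IV.1].

We write $M_g$ for multiplication by $g$.

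### 4.1. Diagonals

The first lemma is a form of the classical construction of the diagonal part of an operator on $L_1$; compare [Ka].

**Lemma 4.** *Let $\mu$ be a probability measure and $T\in\mathcal B(L_1(\mu))$. For finite measurable partitions $\mathcal P$, directed by refinement, put $T_{\mathcal P}=\sum_{A\in\mathcal P}P_ATP_A$. There are $g\in L_\infty$ and uniformly bounded functions $w_{\mathcal P}\ge0$ such that $\int w_{\mathcal P}\,d\mu\to0$ and*
$$\|(T_{\mathcal P}-M_g)f\|\le\int w_{\mathcal P}|f|\,d\mu\qquad(f\in L_1).\tag{1}$$
*Moreover, there are a set $B$ of positive measure and a scalar $c$ with*
$$\|P_BTP_B-cP_B\|\le1/8.\tag{2}$$

*Proof.* The first assertion is preserved under linear combinations, so for it we may assume $T\ge0$. For $f\ge0$, the net $T_{\mathcal P}f$ is non-negative and decreasing, so it converges in norm. The resulting strong limit of $T_{\mathcal P}$ commutes with every $P_A$, and hence equals some $M_g$.

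Now $0\le T_{\mathcal P}-M_g\le T$. The function $w_{\mathcal P}=(T_{\mathcal P}-M_g)^*1$ therefore satisfies (1) and $0\le w_{\mathcal P}\le\|T\|$. Also $\int w_{\mathcal P}\,d\mu=\|(T_{\mathcal P}-M_g)1\|\to0$.

For (2), with $T$ arbitrary, choose $\mathcal P$ with $\int w_{\mathcal P}\,d\mu<1/16$. Then choose a scalar $c$ and a set $B$ of positive measure, inside one cell of $\mathcal P$, on which $w_{\mathcal P}\le1/16$ and $|g-c|\le1/16$. ∎

Now let $(\Omega,\mu)$ be a disjoint union of probability spaces, and let $T\in\mathcal B(L_1(\mu))$. Call a set $A$ of finite positive measure *$T$-large* if (2) holds for some $B\subseteq A$ of positive measure and some $c$ with $|c|\ge1/2$. Lemma 4, applied to $P_ATP_A$, gives:
$$\text{every set of finite positive measure is $T$-large or $(I-T)$-large.}\tag{3}$$

The next lemma uses the familiar colouring argument for paving matrices on $\ell_1$. Related factorization results for $\ell_1(\Gamma;L_1[0,1])$ appear in [A].

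**Lemma 5.** *Let $(A_j)_{j\in\Lambda}$ be pairwise disjoint $T$-large sets. There are sets $C_j\subseteq A_j$ of positive measure, a finite partition $\Lambda=\Lambda_1\cup\dots\cup\Lambda_m$, and operators $V_k$, such that the projections $\Pi_k=\sum_{j\in\Lambda_k}P_{C_j}$ (strong sums) satisfy*
$$\Pi_k=V_kT\Pi_k\qquad(1\le k\le m).$$

*Proof.* Let $B_j$ and $c_j$ witness that $A_j$ is $T$-large. Choose a positive operator $S$ with $|Tf|\le S|f|$ for all $f$. Put
$$a_{ji}=\frac1{\mu(B_j)}\int_{B_i}S1_{B_j}\,d\mu ,$$
so that $a_{ji}\ge 0$ and $\sum_i a_{ji}\le\|S\|$. We claim that $\Lambda$ has a finite partition with
$$\sum_{i\in\Lambda_k\setminus\{j\}}a_{ji}\le1/16\qquad(j\in\Lambda_k).\tag{4}$$

Fix an integer $r>32\|S\|$. Suppose first that $\Lambda$ is finite, and order it. Colour its elements successively with $r$ colours. Give $j$ a colour for which the sum of $a_{ji}$ over the earlier $i$ of that colour is at most $\|S\|/r$. Make a second colouring in the same way using the reverse order. The pairs of colours give a partition into $r^2$ classes satisfying (4). The infinite case follows by compactness of $\{1,\dots,r^2\}^\Lambda$.

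For $j\in\Lambda_k$, the functional
$$f\mapsto\sum_{i\in\Lambda_k\setminus\{j\}}\int_{B_i}Sf\,d\mu$$
on $L_1(B_j)$ is represented by a function $u_j\ge0$. By (4), its mean over $B_j$ is at most $1/16$. So $C_j=\{t\in B_j:u_j(t)\le1/8\}$ has positive measure. For $f\in L_1(C_j)$,
$$\|\Pi_kTf-c_jf\|\le\|P_{C_j}Tf-c_jf\|+\int u_j|f|\,d\mu\le\tfrac14\|f\|.$$

The range of $\Pi_k$ is the $\ell_1$-sum of the spaces $L_1(C_j)$, $j\in\Lambda_k$. On it, $\Pi_kT\Pi_k$ is therefore within $1/4$ of the diagonal operator $(c_j)$, whose inverse has norm at most $2$. So $\Pi_kT\Pi_k$ is invertible on that range, which gives $V_k$. ∎

### 4.2. Homogeneous measures

**Proposition 6.** *Every $H_\kappa$ has SHAI.*

*Proof.* We use induction on $\kappa$. Let $\kappa$ be infinite, and suppose that $\psi$ is a collapse of $X=H_\kappa=L_1(\Omega,\mu)$.

**Step 1: the density of $Y$ exceeds $\kappa$.** By a theorem of Sierpiński, there are sets $N_\alpha\subseteq\kappa$, $\alpha<\kappa^+$, of cardinality $\kappa$, whose pairwise intersections have cardinality less than $\kappa$. (Take the graphs of functions $f_\alpha:\kappa\to\kappa$ built recursively. List the earlier functions as $(g_\eta)_{\eta<\kappa}$ and choose $f_\alpha(\xi)\notin\{g_\eta(\xi):\eta\le\xi\}$.)

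Let $\mathbb E_N$ be the conditional expectation with respect to the coordinates in $N$. Its range is isometric to $H_{|N|}$, and $\mathbb E_N\mathbb E_{N'}=\mathbb E_{N\cap N'}$. The idempotents $\psi(\mathbb E_{N_\alpha})$ are thus non-zero, and by induction and Lemma 1 they are pairwise orthogonal. Unit vectors in their ranges form a $1/\|\psi\|$-separated set of cardinality $\kappa^+$.

**Step 2: $A\mapsto\psi(P_A)z$ is countably additive for every $z\in Y$.** Let $(A_n)_{n\in\mathbb N}$ be a partition of $\Omega$ into sets of positive measure. By Lemma 2, the strong sum $E=\sum_n\psi(P_{A_n})$ exists. It suffices to prove that $E=I$.

The operator $E$ is an idempotent commuting with every $\psi(P_A)$. Let $R$ be a lift of $E$. If $B\subseteq A_n$ has positive measure, then $P_B(I-R)P_B\in\ker\psi$. This operator therefore cannot be invertible on $L_1(B)\cong X$. So no $A_n$ is $(I-R)$-large, and by (3) every $A_n$ is $R$-large.

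Apply Lemma 5 to $R$ and $(A_n)$, and put $C=\bigcup_nC_n$. For each $k$,
$$\psi(\Pi_k)(I-E)=\psi(V_k)E\psi(\Pi_k)(I-E)=0 .$$
Summing over $k$ gives
$$\psi(P_C)=\psi(P_C)E=\sum_n\psi(P_{C_n})\quad\text{strongly}.\tag{5}$$
Surjective isometries $L_1(A_n)\to L_1(C_n)$ combine to give $U,V\in\mathcal B(X)$ with $VP_CU=I$ and $VP_{C_n}U=P_{A_n}$. Multiplying (5) by $\psi(V)$ on the left and $\psi(U)$ on the right yields $I=E$.

Let $\nu_z$ be the variation of the vector measure $A\mapsto\psi(P_A)z$. By Lemma 2, $\nu_z(\Omega)\le\theta\|\psi\|\|z\|$. Thus $\nu_z$ is a finite, countably additive measure, and $\nu_z\ll\mu$. Uniform approximation by simple functions gives
$$\|\psi(M_f)z\|\le\int|f|\,d\nu_z\qquad(f\in L_\infty).\tag{6}$$

**Step 3: $I_Y$ factors through $X$.** Take $z\ne0$ and put $y=\psi(P_A)z$, where $A=\{d\nu_z/d\mu\le n\}$. For large $n$ we have $y\ne0$, and $\nu_y\le n\mu$. By (6), the map $f\mapsto\psi(M_f)y$ extends from $L_\infty$ to a bounded operator $J:X\to Y$.

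Choose $y^*$ with $y^*(y)=1$. By the Radon–Nikodym theorem, the formula
$$\int_AQz\,d\mu=y^*(\psi(P_A)z)\qquad(z\in Y,\ A\text{ measurable})$$
defines a bounded operator $Q:Y\to X$. We have $JP_A=\psi(P_A)J$ and $Q\psi(P_A)=P_AQ$. So $W=JQ$ commutes with every $\psi(P_A)$.

The function $h=Qy$ is bounded and has integral $1$, and $QJf=fh$ for $f\in L_\infty$. Hence $QWy=h^2\ne0$, and $W\ne0$.

Let $T$ lift $W$, and take $g$ and $w_{\mathcal P}$ from Lemma 4. Since $W$ commutes with the $\psi(P_A)$, we have $\psi(T_{\mathcal P})=W$ for all $\mathcal P$. For $\varepsilon>0$, (1) shows that $T_{\mathcal P}-M_g=SM_{w_{\mathcal P}+\varepsilon}$ for some contraction $S$. Using (6) and letting $\varepsilon\to0$, we get
$$\|Wz-\psi(M_g)z\|\le\|\psi\|\int w_{\mathcal P}\,d\nu_z\qquad(z\in Y).$$
The right side tends to zero, because $\nu_z\ll\mu$ and the $w_{\mathcal P}$ are uniformly bounded and tend to zero in $L_1(\mu)$. Therefore $W=\psi(M_g)$, and in particular $g\ne0$.

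Thus $|g|$ is bounded away from zero on some set $B$ of positive measure. Since $L_1(B)\cong X$, the identity of $X$ factors through $M_g$. Applying $\psi$, we see that $I_Y$ factors through $W=JQ$, and hence through $X$.

So $Y$ has density at most $\kappa$, contradicting Step 1. ∎

### 4.3. Arbitrary measures

We prove by induction on $\lambda=|\Gamma|$ that $X=(\bigoplus_{j\in\Gamma}H_{\kappa_j})_{\ell_1}$ has SHAI, where each $\kappa_j$ is zero or infinite. For finite $\lambda$ this follows from Proposition 6 and Lemma 1. Let $\lambda$ be infinite, and suppose that $X$ has a collapse. Write $X_\Delta$ for the sum over $\Delta\subseteq\Gamma$, and put
$$\Gamma_i=\{j\in\Gamma:\kappa_j\ge\kappa_i\}.$$

The set $\Delta=\{i:|\Gamma_i|<\lambda\}$ has cardinality less than $\lambda$. Indeed, if it is non-empty, it is contained in $\Gamma_i$ for an $i\in\Delta$ with $\kappa_i$ least. So $X_\Delta$ has SHAI, and by Lemma 1, $X_{\Gamma\setminus\Delta}$ does not. Discarding $\Delta$, we may assume that $|\Gamma_i|=\lambda$ for all $i$.

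Let $Z=\ell_1(\Gamma;X)$. It is the $L_1$-space of a disjoint union of probability spaces $\Omega_{ij}=\{0,1\}^{\kappa_j}$, $(i,j)\in\Gamma^2$. Every set $\Gamma_i\cap\Gamma_j$ has cardinality $\lambda$. So for each $i$, a recursion of length $\lambda$ gives an injection $\tau:\Gamma^2\to\Gamma_i$ with $\kappa_{\tau(l,j)}\ge\kappa_j$. Hence
$$Z\prec X_{\Gamma_i}\prec X\prec Z\qquad(i\in\Gamma).\tag{7}$$

By Lemma 1, $Z$ has a collapse $\psi$. Let $P_i$ be the projection onto the $i$th copy of $X$. Let $R$ lift the strong sum $\sum_i\psi(P_i)$, which exists by Lemma 2. Then $(I-R)P_i\in\ker\psi$ for every $i$.

Fix $i$, and suppose that all the sets $\Omega_{ij}$, $j\in\Gamma_i$, are $(I-R)$-large. Lemma 5 gives projections
$$\Pi_k=V_k(I-R)P_i\Pi_k\in\ker\psi .$$
The range of their sum is isometric to $X_{\Gamma_i}$, which is impossible by (7). So by (3), for every $i$ there is $j(i)\in\Gamma_i$ such that $\Omega_{i,j(i)}$ is $R$-large.

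Apply Lemma 5 to $R$ and the sets $\Omega_{i,j(i)}$, $i\in\Gamma$, obtaining new projections $\Pi_k=V_kR\Pi_k$. Each $P_i\Pi_k$ factors through $H_{\kappa_{j(i)}}$. By Proposition 6 and Lemma 1,
$$\psi(R\Pi_k)=\sum_i\psi(P_i\Pi_k)=0 .$$
So the projection $\sum_k\Pi_k$ lies in $\ker\psi$. Its range is isometric to $(\bigoplus_iH_{\kappa_{j(i)}})_{\ell_1}$. This space contains a complemented copy of $X$, since $\kappa_{j(i)}\ge\kappa_i$, and hence of $Z$. This contradiction proves (B). ∎

## 5. Proofs of (C) and (D)

Let $\psi$ be a collapse of a separable space $X$. As in [JPS], we use the bound
$$|Y^*|\le|\mathcal B(Y)|\le|\mathcal B(X)|\le\mathfrak c .\tag{8}$$
Since $|\ell_\infty^*|=2^{\mathfrak c}$, the Hahn–Banach theorem shows that
$$\ell_\infty\text{ does not embed isomorphically in }Y.\tag{9}$$

**Proof of (C).** Take $i:c_0(X)\to X$ and $r:X\to c_0(X)$ with $ri=I$. Let $\pi_n\in\mathcal B(X)$ be the $n$th coordinate of $r$. By separability and the bounded approximation property, there are finite-rank operators $F_n$ converging strongly to $I_X$. For $a\in\ell_\infty$, put
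$$D_ax=i\bigl((a_n(x-F_nx))_{n\in\mathbb N}\bigr).$$
The map $a\mapsto D_a$ is bounded and linear from $\ell_\infty$ to $\mathcal B(X)$.

If $\psi$ is a collapse, then
$$\psi(\pi_n)\psi(D_a)=a_n\psi(I-F_n)=a_nI_Y .$$
The $\pi_n$ are uniformly bounded. So for any $y\neq0$, the map $a\mapsto\psi(D_a)y$ embeds $\ell_\infty$ in $Y$. This contradicts (9).

For infinite compact metrizable $K$, the space $C(K)$ has the bounded approximation property. It is isomorphic to $c_0(C(K))$ by the classification of Milutin and Bessaga–Pełczyński; see [R2]. The space $\mathcal K(\ell_2)$ has a basis. Its block-diagonal operators for $\ell_2=(\bigoplus_n\ell_2)_{\ell_2}$ form a complemented copy of $c_0(\mathcal K(\ell_2))$. ∎

**Proof of (D).** Let $P_N$, $N\subseteq\mathbb N$, be the projections of the FDD, and suppose that $\psi$ is a collapse. The operators $p_\alpha=\psi(P_{N_\alpha})$ are non-zero, pairwise orthogonal idempotents. For finite $F\subseteq\mathfrak c$,
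$$p_F:=\sum_{\alpha\in F}p_\alpha=\psi(P_{N_F}),\qquad\text{where }N_F=\bigcup_{\alpha\in F}N_\alpha .$$
So $C=\sup_F\|p_F\|<\infty$.

We claim that $\sum_\alpha p_\alpha y$ converges unconditionally for every $y\in Y$. If not, there are $y$, $\delta>0$ and disjoint finite sets $F_1,F_2,\dots$ with $\|p_{F_k}y\|\ge\delta$. The sets $G_k=N_{F_k}\setminus\bigcup_{l<k}N_{F_l}$ are disjoint, and $N_{F_k}\setminus G_k$ is finite. Hence $\psi(P_{G_k})=p_{F_k}$.

By unconditionality, the strong sums $D_a=\sum_ka_kP_{G_k}$ define a bounded linear map $\ell_\infty\to\mathcal B(X)$. We have $p_{F_k}\psi(D_a)y=a_kp_{F_k}y$, so
$$\|\psi(D_a)y\|\ge C^{-1}\delta\|a\|_\infty .$$
This contradicts (9) and proves the claim.

The strong sums $\sum_{\alpha\in G}p_\alpha$, $G\subseteq\mathfrak c$, are therefore $2^{\mathfrak c}$ distinct bounded operators on $Y$. This contradicts (8). ∎

## 6. Proof of (E)

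After renorming, $X$ is the completion of the finitely supported functions on $\lambda=|\Gamma|$ under a norm invariant under permutations and unimodular multipliers. We use induction on $\lambda$, noting that the hypotheses pass to spans of smaller subsets of the basis. By (D) and (B), we may assume that $\lambda$ is uncountable and that the basis is not equivalent to that of $\ell_1(\lambda)$.

Every $x^*\in X^*$ then vanishes on all but countably many $e_\gamma$. Otherwise there would be $\varepsilon>0$ with $|x^*(e_\gamma)|\ge\varepsilon$ for infinitely many $\gamma$, and symmetry would give
$$\|x^*\|\,\Bigl\|\sum a_\gamma e_\gamma\Bigr\|\ge\varepsilon\sum|a_\gamma|$$
for all finite sums.

So the matrix of any $T\in\mathcal B(X)$ has only countably many non-zero entries in each row and column. Join two indices when an entry between them is non-zero. The connected components of this graph are countable, and we call them the *blocks* of $T$. The operator $T$ commutes with $P_A$ whenever $A$ is a union of blocks.

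We will use the following observation.

$(*)$ *If $T$ has $\lambda$ entries of modulus at least some fixed $\varepsilon>0$, then $I_X$ factors through $T$.*

Indeed, we can choose $\lambda$ such entries in different blocks. Compressing $T$ to their rows and columns gives an invertible weighted permutation between two complemented copies of $X$.

Suppose that $\psi$ is a collapse. By induction and Lemma 1, $\psi(P_A)=0$ whenever $|A|<\lambda$. As at the end of Section 3, $\dim Y\ge2$. Let $T$ lift a rank-one operator.

**Case 1: $\lambda$ has uncountable cofinality.** Since $\psi(T)\ne0$, the matrix of $T$ has $\lambda$ non-zero entries. So $\lambda$ of them are bounded away from zero. By $(*)$, $\dim Y=1$, a contradiction.

**Case 2: $\lambda>\mathfrak c$.** Say that two blocks of $T$ have the same type if a bijection between them carries one matrix to the other. There are at most $\mathfrak c$ types. So the union $A_0$ of the blocks whose type occurs finitely often has cardinality at most $\mathfrak c$, and $\psi(P_{A_0})=0$.

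Pair off the remaining blocks within each type. This splits $\lambda\setminus A_0$ into unions of blocks $A_1$ and $A_2$ such that $TP_{A_1}$ and $TP_{A_2}$ are conjugate by a permutation operator. The complementary idempotents $\psi(P_{A_1})$ and $\psi(P_{A_2})$ commute with $\psi(T)$. Hence
$$1=\operatorname{rank}\psi(T)=2\operatorname{rank}\psi(TP_{A_1}),$$
a contradiction.

**Case 3: $\lambda\le\mathfrak c$ has countable cofinality.** Here $\min(\lambda,\mathfrak c)\ge\aleph_\omega$, so $X$ has finite cotype. The basis therefore has a disjoint lower $q$-estimate for some $q<\infty$.

Partition $\lambda$ into sets $A_n$, $n\in\mathbb N$, of cardinality $\lambda$. Let $R$ lift the strong sum $\sum_n\psi(P_{A_n})$ given by Lemma 2. Then $(I-R)P_{A_n}\in\ker\psi$. By $(*)$, the diagonal entries satisfy $|R_{\gamma\gamma}|\ge1/2$ for all but fewer than $\lambda$ of the points $\gamma\in A_n$.

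Choose cardinals $\lambda_n<\lambda$ with supremum $\lambda$. Recursively choose sets $B_n\subseteq A_n$ of such points, with $|B_n|=\lambda_n$, so that all points of $B=\bigcup_nB_n$ lie in different blocks of $R$. Then $P_BRP_B$ is diagonal and invertible on $P_BX\cong X$. However,
$$\psi(RP_B)=\sum_n\psi(P_{B_n})=0 ,$$
a contradiction. ∎

## 7. Proof of (F)

Assume CH, and let $\mathbb B=\mathcal P(\mathbb N)/\mathrm{fin}$. Say that a Boolean algebra has *interpolation* if, whenever $a_1\le a_2\le\dots\le b_2\le b_1$, there is $c$ with $a_n\le c\le b_n$ for all $n$. It has *strict interpolation* if, in addition, one can arrange $a_n<c<b_n$ for all $n$ whenever $a_n<b_n$ for all $n$.

We use the following classical facts; see [vM] and [Kop].

- Every Boolean algebra of cardinality at most $\aleph_1$ embeds in $\mathbb B$. Under CH, $\mathbb B$ is, up to isomorphism, the unique Boolean algebra of cardinality $\aleph_1$ with strict interpolation (Parovičenko).
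- Countable Boolean algebras are projective, and complete Boolean algebras are injective (Sikorski).

The next lemma is a known consequence of the embedding and retraction theorems for P-sets in $\beta\mathbb N\setminus\mathbb N$; see [vM] and [vDvM]. We include a short proof.

**Lemma 7.** *If $\mathbb A$ has interpolation and $|\mathbb A|\le\aleph_1$, there are homomorphisms $u:\mathbb A\to\mathbb B$ and $v:\mathbb B\to\mathbb A$ with $vu=\mathrm{id}$.*

*Proof.* We build an increasing chain $(\mathbb A_\xi)_{\xi\le\omega_1}$ of algebras of cardinality at most $\aleph_1$, with compatible homomorphisms $v_\xi:\mathbb A_\xi\to\mathbb A$. Start with $\mathbb A_0=\mathbb A$ and $v_0=\mathrm{id}$, and take unions at limit stages.

Given $\mathbb A_\xi$, choose an embedding $e:\mathbb A_\xi\to\mathbb B$. Identify $\mathbb A_\xi$ with its image under $(e,v_\xi)$ in $\mathbb A_{\xi+1}=\mathbb B\times\mathbb A$, and let $v_{\xi+1}$ be the second projection.

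Any strict interpolation problem in $\mathbb A_\xi$ is solved in $\mathbb A_{\xi+1}$: use strict interpolation in the first coordinate and interpolation in the second. Hence $\mathbb A_{\omega_1}\cong\mathbb B$. Take $u$ to be the inclusion and $v=v_{\omega_1}$. ∎

A Boolean homomorphism $h$ induces, functorially, a contraction $\widehat h$ between the spaces of continuous functions on the Stone spaces. The algebras $\mathbb B$ and $\mathcal P(\mathbb N)$ correspond to $X=\ell_\infty/c_0$ and $\ell_\infty$.

Suppose that $\psi$ is a collapse of $X$. The injective space $\ell_\infty$ embeds in $X$, so $\ell_\infty\prec X$. By (A) and Lemma 1, $\psi$ annihilates every operator that factors through $\ell_\infty$.

Write $\mathbb B$ as an increasing union of countable subalgebras $\mathbb B_\xi$, $\xi<\omega_1$. Lift the inclusion $\mathbb B_\xi\to\mathbb B$ to $\mathcal P(\mathbb N)$, extend the lift to all of $\mathbb B$, and compose with the quotient map. This gives a homomorphism $\rho_\xi:\mathbb B\to\mathbb B$ that fixes $\mathbb B_\xi$ pointwise and satisfies $\psi(\widehat{\rho_\xi})=0$.

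Let $\mathcal S$ be the set of pairs $(\xi,H)$ with $\xi<\omega_1$ and $H$ a finite subset of $\{0,1\}^\xi$. For $b\in\{0,1\}^{\omega_1}$, define a homomorphism $h_b:\mathbb B\to\mathbb B^{\mathcal S}$ by
$$h_b(a)(\xi,H)=\begin{cases}a&\text{if }b|_\xi\in H,\\ \rho_\xi(a)&\text{otherwise.}\end{cases}$$
If $a\in\mathbb B_\eta$, then $h_b(a)$ depends only on $a$ and $b|_\eta$. So the union of the ranges of all the $h_b$ has cardinality at most $\mathfrak c$.

The product $\mathbb B^{\mathcal S}$ has interpolation, and $\mathfrak c^{\aleph_0}=\mathfrak c$. Closing off in $\omega_1$ steps, we obtain a subalgebra $\mathbb A$ of cardinality $\mathfrak c=\aleph_1$ that has interpolation and contains all these ranges.

Take $u$ and $v$ from Lemma 7, and let $\pi_s:\mathbb A\to\mathbb B$ be evaluation at $s\in\mathcal S$. The contractions $J_b=\widehat{uh_b}$ and $S_s=\widehat{\pi_sv}$ act on $X$. The product $S_{(\xi,H)}J_b$ equals $I_X$ if $b|_\xi\in H$, and $\widehat{\rho_\xi}$ otherwise. Hence
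$$\psi(S_{(\xi,H)})\psi(J_b)=1_H(b|_\xi)\,I_Y .\tag{10}$$

Choose $y$ and $y^*$ of norm one with $y^*(y)=1$, and put $y_b=\psi(J_b)y$. Let $G\subseteq\{0,1\}^{\omega_1}$ be arbitrary. Given a finite set $F\subseteq\{0,1\}^{\omega_1}$, choose $\xi$ so that the restrictions $b|_\xi$, $b\in F$, are distinct. Put $H=\{b|_\xi:b\in F\cap G\}$. By (10), the functional $y^*\circ\psi(S_{(\xi,H)})$ takes the value $1_G(b)$ at $y_b$ for every $b\in F$. Its norm is at most $\|\psi\|$.

By weak\* compactness, there is $\varphi_G\in Y^*$ with $\varphi_G(y_b)=1_G(b)$ for all $b$. These functionals are distinct, so
$$2^{2^{\aleph_1}}\le|Y^*|\le|\mathcal B(Y)|\le|\mathcal B(X)|\le\mathfrak c^{\mathfrak c}=2^{\aleph_1}.$$
This contradiction proves (F) and completes the proof of the Main Theorem. ∎

## References

[A] A. Acuaviva, *Preservation of primariness under $\ell_1$-, $c_0$-, and $\ell_\infty$-sums of Banach spaces*, arXiv:2606.26417.

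[D] H. G. Dales, *Banach Algebras and Automatic Continuity*, Oxford University Press, 2000.

[vDvM] E. K. van Douwen and J. van Mill, *The homeomorphism extension theorem for $\beta\omega\setminus\omega$*, Ann. New York Acad. Sci. 704 (1993).

[H] B. Horváth, *When are full representations of algebras of operators on Banach spaces automatically faithful?*, Studia Math. 253 (2020), 259–282.

[HK] B. Horváth and T. Kania, *Surjective homomorphisms from algebras of operators on long sequence spaces are automatically injective*, arXiv:2007.14112.

[JPS] W. B. Johnson, N. C. Phillips and G. Schechtman, *The SHAI property for the operators on $L^p$*, J. Funct. Anal. 282 (2022), 109333.

[Ka] N. J. Kalton, *The endomorphisms of $L_p$ $(0\le p\le1)$*, Indiana Univ. Math. J. 27 (1978), 353–381.

[Kon] K. Konstantos, *On the SHAI property of the Bourgain–Rosenthal–Schechtman spaces*, arXiv:2608.21297.

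[Kop] S. Koppelberg, *Handbook of Boolean Algebras*, Vol. 1, North-Holland, 1989.

[L] H. E. Lacey, *The Isometric Theory of Classical Banach Spaces*, Springer, 1974.

[vM] J. van Mill, *An introduction to $\beta\omega$*, in Handbook of Set-Theoretic Topology, North-Holland, 1984, 503–567.

[R1] H. P. Rosenthal, *On relatively disjoint families of measures, with some applications to Banach space theory*, Studia Math. 37 (1970), 13–36.

[R2] H. P. Rosenthal, *The Banach spaces $C(K)$*, in Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1547–1602.

[S] H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.
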